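\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}
\newcommand{\ren}{\mathbb{R}^N}
\newcommand{\A}{\mathcal{A}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\ve}{\varepsilon}
\newcommand{\vp}{\varphi}

\begin{document}
\title{\textbf{The size of the optimal H\"older exponent\\ for the fractional porous medium flow}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider bounded nonnegative weak solutions of
$$u_t=\nabla\cdot(u\nabla(-\Delta)^{-s}u),\qquad x\in\ren,\quad 0<s<1 .$$
They are known to be H\"older continuous with an unspecified exponent. We prove, for all $N\ge1$ and $0<s<1$, that they are $C^\alpha$ with
$$\alpha=(s(1-s))^{C}\,e^{-N/(2-2s)},\qquad C=C(N).$$
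The exponential factor is sharp. For $s$ close to $1$ we construct solutions with compactly supported data that fill a hole in finite time and are then not $C^\alpha$ for $\alpha=(1-s)^{-C}e^{-N/(2-2s)}$. Hence the optimal exponent $\alpha_*$ satisfies $(1-s)\log\alpha_*\to-N/2$ as $s\to1$.
\end{abstract}

\section{Introduction}

The subject of this paper is the optimal regularity of a gas whose pressure is a Riesz potential of its density. Conservation of mass and Darcy's law lead to the equation
\begin{equation}\label{eq}
u_t=\nabla\cdot(u\nabla p),\qquad p=(-\Delta)^{-s}u,\quad 0<s<1,
\end{equation}
for a density $u(x,t)\ge0$ on $\ren$, $N\ge1$. Caffarelli and V\'azquez \cite{CV1} constructed weak solutions with finite energy and finite speed of propagation.

Caffarelli, Soria and V\'azquez \cite{CSV} proved an $L^1$--$L^\infty$ smoothing effect and showed that, for $s\ne1/2$, bounded weak energy solutions are $C^\alpha$ for some $\alpha(N,s)>0$. The case $s=1/2$ was settled in \cite{CV2}. The method has since been extended to nonlinear pressure laws by Imbert, Tarhini and Vigneron \cite{ITV}, and to anisotropic kernels by Carrillo, Guimar\~aes, Padilla-Garza and Shu \cite{CGPS}. These theorems give no value for the exponent.

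In the other direction, the Barenblatt profiles are multiples of $(R^2-|x|^2)_+^{1-s}$, see \cite{BIK}, so the exponent cannot exceed $1-s$. The only sharp result we know of is for $N=1$, $s=1/2$, where the flow is free convolution with the semicircle law and the exponent in $x$ is $1/3$, by Biane \cite{Bi}. For the local porous medium equation it is well known that solutions which close a hole can be less regular than the Barenblatt solution \cite{AG,AA,ABH}.

\medskip
\noindent{\bf Mathematical results.} Let $\alpha_*(N,s)$ be the supremum of the exponents $\alpha\le1$ such that every bounded energy solution of \eqref{eq} is locally $C^\alpha$. We prove that
\begin{equation}\label{main}
(s(1-s))^{C}\,e^{-\frac N{2-2s}}\ \le\ \alpha_*(N,s)\ \le\ (s(1-s))^{-C}\,e^{-\frac N{2-2s}},\qquad C=C(N).
\end{equation}
This consists of two statements.

a) Theorem \ref{th.reg} is a H\"older estimate with the exponent on the left of \eqref{main}. It contains the H\"older theorems of \cite{CSV,CV2} and treats all $s\in(0,1)$ by one argument.

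b) Theorem \ref{th.sharp} gives, for $s$ close to $1$, a solution whose regularity is no better than the right side of \eqref{main}. In this range the optimal exponent is exponentially smaller than the Barenblatt exponent.

The exponential has a simple heuristic explanation. Put $D=N/(2-2s)$ and let $D$ be large. In suitable units of time, an empty unit ball in a gas of density one takes a time close to $D$ to close, while disturbances of unit size relax at rate one. When the hole disappears, the deficit that it leaves at the unit scale is therefore about $e^{-D}$, and this loss is repeated at every smaller scale. Since the closing time appears in an exponent, both proofs must determine it up to a bounded error.

Section \ref{s.pre} contains preliminaries and Section \ref{s.kato} an $L^1$ inequality for truncations, which replaces the usual energy estimates. The theorems are stated in Section \ref{s.main}. The regularity theorem is proved in Sections \ref{s.down} to \ref{s.end}, and the example is built in Section \ref{s.ex}.

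We borrow several ideas. The alternative between lowering the supremum and lifting the infimum is that of \cite{CSV}, and frames that move with the far part of the velocity come from \cite{CVa,CSV,CV2}. Section \ref{s.kato} uses the commutator estimate of \cite{CET} and a convexity argument in the spirit of \cite{CC}. The barrier of Section \ref{s.down} is of the kind introduced by Silvestre \cite{Si}. In Section \ref{s.ex} we use the integrated equation, as is done for $N=1$ in \cite{BKM}, and a two-point maximum principle in the spirit of \cite{KNV}.

\medskip
\noindent{\bf Notations.} We write
$$\sigma=2-2s\in(0,2),\qquad D=N/\sigma,\qquad \omega=s(1-s)=\sigma(2-\sigma)/4 .$$
The letter $C$ denotes constants that depend only on $N$, unless we say otherwise. We write $B_r=B_r(0)$, $f_+=\max\{f,0\}$, and $|E|$ for Lebesgue measure.

\section{Preliminaries. Solutions and kernels}\label{s.pre}

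\noindent{\bf Definition.} {\sl A bounded energy solution on an open time interval $I$ is a function $u\ge0$ in $L^\infty(I;L^1\cap L^\infty(\ren))\cap L^2_{loc}(I;H^{1-s}(\ren))$ that satisfies \eqref{eq} in the sense of distributions.}

\medskip
This class contains the solutions of \cite{CV1} and the bounded weak energy solutions of \cite{CSV,CV2}. We assume no energy inequality and no approximation by smooth solutions. We always take the representative that is weakly continuous in time.

\medskip
\noindent$\bullet$ {\sl Normalization.} Let
$$K(z)=\frac{\sigma}{(N+\sigma)|B_1|}\,|z|^{-N-\sigma},$$
and define, in the sense of principal values,
$$\A f(x)=\int (f(x)-f(y))K(x-y)\,dy,\qquad v[f](x)=\frac1\sigma\int (x-y)K(x-y)f(y)\,dy .$$
Then $\A=\kappa(-\Delta)^{1-s}$ and $v=-\kappa\nabla(-\Delta)^{-s}$, with a constant $0<\kappa\le C/s$. The formula for $v$ also gives a meaning to \eqref{eq} when $N=1$ and $s\ge1/2$. In all proofs we replace $u(x,t)$ by $u(x,\kappa t)$, so that
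\begin{equation}\label{eqn}
u_t+\nabla\cdot(uv)=0,\qquad v=v[u],\qquad \nabla\cdot v=\A u .
\end{equation}

\noindent$\bullet$ {\sl Far and near parts.} For $\delta>0$ let $K^\delta(z)=K(z)$ if $|z|\ge\delta$, and let $K^\delta$ be continuous and constant on $\overline{B_\delta}$. Put $K_\delta=K-K^\delta\ge0$. We split $\A=\A^\delta+\A_\delta$ and $v=v^\delta+v_\delta$ accordingly. Direct computation gives
\begin{equation}\label{aver}
K^\delta*f(x)=\int_\delta^\infty\Big(\frac1{|B_r|}\int_{B_r(x)}f\Big)\frac{\sigma\,dr}{r^{1+\sigma}},\qquad \A^\delta f=\delta^{-\sigma}f-K^\delta*f,
\end{equation}
\begin{equation}\label{mom}
\int|z|^2K_\delta(z)\,dz\le\frac{\sigma}{2-\sigma}\,\delta^{2-\sigma}.
\end{equation}
For a solution, $v^\delta$ is bounded and Lipschitz in $x$, uniformly in $t$. The multiplier of $v_\delta$ is $O(1+|\xi|^{\sigma/2})$, so $v_\delta\in L^2_{loc}(I;L^2)$.

\medskip
\noindent$\bullet$ {\sl Scaling.} If $u$ is a solution, so is $\widehat u(x,t)=M^{-1}u(rx,r^\sigma t/M)$. At corresponding points, $v^\delta[\widehat u]=M^{-1}r^{\sigma-1}v^{\delta r}[u]$.

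\medskip
\noindent$\bullet$ {\sl Moving frames.} If $X(t)$ is a Lipschitz curve, the function $u(x+X(t),t)$ satisfies \eqref{eqn} with $v$ replaced by $\bb=v-\dot X$. We call it a solution in a moving frame, and we write $\bb^\delta=v^\delta-\dot X$.

\section{An inequality for truncations}\label{s.kato}

The next lemma shows that, in a comparison with a smooth function, short-range diffusion and short-range transport together cost only a small error.

\begin{lem}\label{kato}
Let $u$ be a solution in a moving frame on $I$. Let $\vp(x,t)$ be Lipschitz, and $C^2$ in $x$, with $0\le\vp\le2$ and $|D_x^2\vp(x,t)|\le H(t)$ on $\ren\times I$, where $H$ is bounded. Fix a sign and put $g=\pm(u-\vp)$. Assume that, for some $\ell>0$ and all $t\in I$, we have $u\le2$ in $B_{\ell+3}$ and $g\le0$ in $B_{\ell+3}\setminus B_\ell$. Let $E=E(t)=\{x\in B_\ell:g>0\}$. Then for $0<\delta\le1$, in the sense of distributions on $I$,
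\begin{equation}\label{katoineq}
\frac d{dt}\int_{B_\ell}g_+\,dx\le\mp\int_E\big(\vp_t+\bb^\delta\cdot\nabla\vp+\vp\,\A^\delta u\big)\,dx+\frac C\omega\,H\,\delta^{2-\sigma}|E| .
\end{equation}
\end{lem}

\begin{proof}
(i) {\sl Regularization.} We work on a compact subinterval of $I$. Let $\Phi$ be smooth and convex, with $\Phi=0$ on $(-\infty,1/k]$, $\Phi'=1$ on $[2/k,\infty)$ and $\Phi''\le2k$. Let $\tilde u,\tilde v,\tilde\bb$ be the mollifications in $x$ at scale $\ve$, so that $\tilde v=v[\tilde u]$, and put $\tilde g=\pm(\tilde u-\vp)$. For small $\ve$, the set $\tilde E=\{x\in B_{\ell+2}:\tilde g>1/k\}$ lies in $B_{\ell+\ve}$. We extend $\Phi(\tilde g)$ and $\Phi'(\tilde g)$ by zero outside $B_{\ell+2}$.

We have $\tilde u_t+\nabla\cdot(\tilde u\tilde\bb)=-\nabla\cdot\mathbf r$, where $\mathbf r=\widetilde{uv}-\tilde u\tilde v$. Write $\Delta_hf=f(\cdot-h)-f$. As in \cite{CET}, $\mathbf r$ is the average of $\Delta_hu\,\Delta_hv$ against the mollifier, minus $(\tilde u-u)(\tilde v-v)$. Since $u\in L^2H^{\sigma/2}$, Plancherel's theorem gives
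$$\|\Delta_hu\|_{L^2_{x,t}}=o(|h|^{\sigma/2}),\qquad \|\Delta_hv\|_{L^2_{x,t}}=O(|h|^{1-\sigma/2}).$$
Hence $\|\mathbf r\|_{L^1_{x,t}}=o(\ve)$, while $|\nabla\tilde g|=O(1/\ve)$. With $\Psi(y)=\Phi(y)-y\Phi'(y)$, the chain rule gives
\begin{equation}\label{chain}
\frac d{dt}\int\Phi(\tilde g)=\mp\int\Phi'(\tilde g)\big(\vp_t+\tilde\bb\cdot\nabla\vp+\vp\A\tilde u\big)+\int\Psi(\tilde g)\,\A\tilde u\pm\int\Phi''(\tilde g)\nabla\tilde g\cdot\mathbf r .
\end{equation}
The last term tends to zero in $L^1_t$ as $\ve\to0$.

Since $|\Psi|\le2/k$ and $|\Psi'|\le4$, the functions $\Psi(\tilde g)$ are bounded in $L^2H^{\sigma/2}$, uniformly in $\ve$ and $k$, and tend to zero uniformly as $k\to\infty$. Also $\A\tilde u\to\A u$ strongly in $L^2H^{-\sigma/2}$. So the middle term tends to zero in the sense of distributions when $\ve\to0$ and then $k\to\infty$.

\smallskip
(ii) {\sl The near part.} Put $a(x,y)=\vp(x)+\sigma^{-1}\nabla\vp(x)\cdot(y-x)$. The contribution of $K_\delta$ to the first term on the right of \eqref{chain} is
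$$\mathcal N=\pm\iint\Phi'(\tilde g(x))\,a(x,y)\,(\tilde u(y)-\tilde u(x))K_\delta(x-y)\,dy\,dx .$$
The integrals are taken over $|x-y|>\ve'$, with $\ve'\to0$ at the end. By convexity,
$$0\le P(x,y):=\Phi(\tilde g(y))-\Phi(\tilde g(x))-\Phi'(\tilde g(x))(\tilde g(y)-\tilde g(x))\le4\big(\chi_{\tilde E}(x)+\chi_{\tilde E}(y)\big)$$
for $|x-y|\le1$. Exchanging $x$ and $y$ in the term that contains $\Phi(\tilde g(y))$, we get
$$\mathcal N=\iint\Big[\Phi(\tilde g(x))\big(a(y,x)-a(x,y)\big)\pm\Phi'(\tilde g(x))\,a(x,y)\big(\vp(y)-\vp(x)\big)-aP\Big]K_\delta\,dy\,dx .$$
Since $\vp\ge0$, Taylor's formula gives $|\nabla\vp|^2\le2H\vp$. Therefore
\begin{align*}
a(y,x)-a(x,y)&=(1-2/\sigma)\nabla\vp(x)\cdot(y-x)+O(\sigma^{-1}H|x-y|^2),\\
a(x,y)(\vp(y)-\vp(x))&=\vp(x)\nabla\vp(x)\cdot(y-x)+O(\sigma^{-1}H|x-y|^2),\\
-a(x,y)&\le H|x-y|^2/(2\sigma^2).
\end{align*}
The terms that are linear in $y-x$ integrate to zero. By \eqref{mom}, $\mathcal N\le C\omega^{-1}H\delta^{2-\sigma}|\tilde E|$.

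\smallskip
(iii) {\sl The limit.} Let $\ve\to0$. We have $\limsup|\tilde E|\le|E|$ for a.e.\ $t$, and the far part of \eqref{chain} converges by dominated convergence. Letting $k\to\infty$ gives \eqref{katoineq}.
\end{proof}

\section{H\"older regularity. Main results and basic lemmas}\label{s.main}

\begin{thm}\label{th.reg}
For each $N\ge1$ there is a constant $C_0=C_0(N)$ with the following property. Let $0<s<1$ and
$$\alpha=(s(1-s))^{C_0}\,e^{-N/(2-2s)} .$$
If $u$ is a bounded energy solution of \eqref{eq} on $(0,t_\infty)$ and $M=\|u\|_\infty>0$, then
\begin{equation}\label{holder}
|u(x,t)-u(y,t)|\le2M\left(\frac{|x-y|}{(Mt)^{1/(2-2s)}}\right)^{\alpha}\qquad\text{for all }x,y\in\ren,\ 0<t<t_\infty .
\end{equation}
Moreover, $u$ is $C^\alpha$ in $(x,t)$ on $\ren\times[t_0,t_\infty)$ for every $t_0>0$, with a constant that depends on $N$, $s$, $t_0$, $M$ and $\sup_t\|u(t)\|_1$.
\end{thm}

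\begin{thm}\label{th.sharp}
For each $N\ge1$ there are $s_0<1$ and $C_0$, depending only on $N$, such that the following holds for $s_0<s<1$. There exist $r_0,r_1,t_f>0$, an exponent
$$0<\alpha_1<(1-s)^{-C_0}\,e^{-N/(2-2s)},$$
and a radial bounded energy solution of \eqref{eq} on $(0,\infty)$ with initial data $\chi_{\{r_0<|x|<2\}}$, for which
$$u(0,t_f)=0,\qquad \frac1{|B_r|}\int_{B_r}u(x,t_f)\,dx\ge\frac{r^{\alpha_1}}{12}\quad\text{for }0<r\le r_1 .$$
In particular, $u(\cdot,t_f)$ is not $C^\alpha$ at the origin for any $\alpha>\alpha_1$.
\end{thm}

For $s\le s_0$ the right side of \eqref{main} exceeds $1$ if $C$ is large. The two theorems therefore give the following.

\begin{cor}
The bounds \eqref{main} hold for all $0<s<1$. In particular,
$$\lim_{s\to1}\,(1-s)\log\alpha_*(N,s)=-\frac N2 .$$
\end{cor}

\noindent{\bf Strategy.} We reduce the oscillation of $u$ in a sequence of moving cylinders. At each step we look at a weighted average of the gap between $u$ and its upper bound, over a time $D+O(1)$. If this average is not small, the upper bound decreases by a polynomial factor times $e^{-D}$. If it is small, every hole is filled within that time and the lower bound increases. All other losses are polynomial in $\omega$.

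\subsection{The oscillation lemmas}

Let $C_1=C_1(N)$ be large and set
\begin{equation}\label{param}
\begin{gathered}
T=D+N+4,\qquad L=C_1\omega^{-3},\qquad \Lambda=L^{N+5},\qquad \epsilon_0=\Lambda^{-3},\\
\mu=\frac{\epsilon_0\,e^{-T}}{16\Lambda},\qquad \tau=\frac\mu\Lambda,\qquad R=\Big(\frac{16}\tau\Big)^{1/\sigma}.
\end{gathered}
\end{equation}
Since $\sigma\ge2\omega$, we have $T\le L/4$. Also $T\tau\le\epsilon_0$ and $R\ge\Lambda$.

A solution $u$ in a moving frame on $(-T,0)$ is called {\sl normalized} if $u=1-\eta w$ for some $\eta\in(0,1]$ and, for a.e.\ $t$,
\begin{equation}\label{norm}
0\le w\le1\ \text{ in }B_R,\qquad\int_{|y|>R}|w|\,K\,dy\le\tau,\qquad\bb^1(0,t)=0 .
\end{equation}
For such a solution we put
$$W(t)=\int_{B_R}w(y,t)K^1(y)\,dy\in[0,1],\qquad q(t)=\Lambda\,(W(t)+\tau)\le2\Lambda .$$

\begin{lem}\label{down}
If $u$ is normalized and $\int_{-T}^0W\,dt\ge\epsilon_0$, then $w\ge\mu$ a.e.\ in $B_L\times(-\epsilon_0/2,0)$.
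\end{lem}

\begin{lem}\label{up}
If $u$ is normalized and $\int_{-T}^0W\,dt\le\epsilon_0$, then $w\le1/2$ a.e.\ in $B_L\times(-1,0)$.
\end{lem}

Both proofs use the following bounds, valid for $|x|\le5L$ and $0<\delta\le1$:
\begin{gather}
\Lambda^{-1}W-\Lambda\tau\le K^1*w(x)\le q,\qquad\int_{B_{5L}}w\le\Lambda W,\label{b1}\\
|\bb^1(x)|\le q,\qquad|\bb^\delta(x)|\le q+2+2\delta^{1/2-\sigma}.\label{b2}
\end{gather}
The bounds \eqref{b1} hold because $K^1(x-y)/K^1(y)$ lies between $(6L)^{-N-2}$ and $(6L)^{N+2}$, and $K^1\ge\Lambda^{-1}$ on $B_{5L}$.

For \eqref{b2}, note that the kernel $zK^1(z)/\sigma$ of $v^1$ has a gradient with integral zero and size at most $CK^1/\sigma$. Hence $|\nabla v^1|\le C\sigma^{-1}K^1*|w|$. Together with $\bb^1(0)=0$ this gives the first bound. The second follows from
$$|v^\delta-v^1|\le\frac1\sigma\int_{B_1}|z|K^\delta\,dz\le\int_0^1\max\{r,\delta\}^{-\sigma}dr\le(1+\delta^{1/2-\sigma})\int_0^1r^{-1/2}dr .$$

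\section{Lowering the upper bound. Proof of Lemma \ref{down}}\label{s.down}

Choose $t_*\in[-T,0)$ with $\int_{t_*}^0W=\epsilon_0$. Let $\zeta\in C_c^\infty(B_{2L})$ satisfy $0\le\zeta\le1$, $\zeta=1$ on $B_L$, $|\nabla\zeta|\le C/L$ and $|D^2\zeta|\le C/L^2$. For $t_*\le t\le0$ put
$$n(t)=\frac{e^{-(t-t_*)}}{2\Lambda}\int_{t_*}^tW,\qquad h(t)=\int_{t_*}^t\Big(q+\frac1L\Big),\qquad\psi=n(t)\big(\zeta(x)-h(t)\big)-\Lambda\tau .$$
Then $h\le2\Lambda\epsilon_0+T/L\le1/2$ and $|\psi|\le1/2$. Moreover $\psi<0$ at $t=t_*$ and outside $B_{2L}$.

We apply Lemma \ref{kato} with the upper sign, $\vp=1-\eta\psi$, $\delta=1$ and $\ell=4L$. Here $g=\eta(\psi-w)$. After dividing by $\eta$ we get
$$\frac d{dt}\int_{B_{4L}}(\psi-w)_+\le\int_E\Big(\psi_t+\bb^1\cdot\nabla\psi+\vp w-\vp\,K^1*w+\frac{Cn}{\omega L^2}\Big).$$
On $E$ we have $0\le w<\psi$ and $1/2\le\vp\le1$. By \eqref{b1} and \eqref{b2}, on this set
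$$\vp w\le\psi,\qquad\vp\,K^1*w\ge\frac W{2\Lambda}-\Lambda\tau,\qquad\bb^1\cdot\nabla\psi+\frac{Cn}{\omega L^2}\le nh'.$$
Since $0\le n'+n\le W/(2\Lambda)$, we also have
$$\psi_t+\psi\le\frac W{2\Lambda}-nh'-\Lambda\tau .$$
Thus the integrand is nonpositive, and $w\ge\psi$ in $B_{4L}\times(t_*,0)$.

For $t\ge-\epsilon_0/2$ we have $\int_{t_*}^tW\ge\epsilon_0/2$, because $W\le1$. Then $n\ge4\mu$, and $\psi\ge2\mu-\Lambda\tau=\mu$ on $B_L$. \qed

\section{Filling the holes. Proof of Lemma \ref{up}}\label{s.up}

This is a De Giorgi iteration in $L^1$. At step $j$ we use only interactions of range larger than $e^{-j}$. They make the truncation decay at a rate close to $e^{\sigma j}$. We wait until it has lost a factor close to $e^{-N}$, and then pass to the next scale. The total waiting time is close to $N\sum_j e^{-\sigma j}$, hence to $D$.

\medskip
\noindent{\bf \ref{s.up}.1. Levels and cutoffs.} For $j\ge0$ let
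$$\delta_j=e^{-j},\qquad\theta_j=\frac{\sigma^2}{100}\,\delta_j^{\sigma/8},\qquad k_0=\theta_0,\qquad k_{j+1}=k_j+\theta_j .$$
Then $k_j\le\theta_0(1+16/\sigma)\le\sigma/4\le1/2$. Put $h(t)=\int_{-T}^t(q+2)$. By hypothesis $\int_{-T}^0q\le2\Lambda\epsilon_0$, so $h\le L$. Fix a smooth nonincreasing function $\zeta$, equal to $1$ on $(-\infty,0]$ and to $0$ on $[1,\infty)$, and define
$$\zeta_j(x,t)=\zeta\left(\frac{|x|+h(t)-2L-L\delta_j^{1/4}}{L\delta_j^{1/4}/10}\right),\qquad\psi_j=1-(1-k_j)\zeta_j .$$
We have $\zeta_j=1$ on $B_L$ and $\operatorname{supp}\zeta_j(\cdot,t)\subset B_{4L}$. Moreover,
$$|\nabla\zeta_j|\le\frac{C}{L\delta_j^{1/4}},\qquad|D^2\zeta_j|\le\frac C{L^2\delta_j^{1/2}},\qquad\partial_t\zeta_j=-(q+2)|\nabla\zeta_j| .$$
Since $1-1.1\,e^{-1/4}>1/8$ and $L\ge8$,
\begin{equation}\label{nest}
\zeta_i(\cdot,t)=1\ \text{ on }B_{\delta_i}(x)\qquad\text{whenever }i<j\text{ and }x\in\operatorname{supp}\zeta_j(\cdot,t).
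\end{equation}
In particular $\psi_{j-1}\le\psi_j\le1$. Let
$$F_j(t)=\int_{B_{4L}}(w-\psi_j)_+\,dx,\qquad E_j(t)=\{x\in B_{4L}:w>\psi_j\}\subset\operatorname{supp}\zeta_j(\cdot,t) .$$

We apply Lemma \ref{kato} with the lower sign, $\vp_j=1-\eta\psi_j$, $\delta=\delta_j$ and $\ell=4L$. By \eqref{b2},
$$\partial_t\zeta_j+\bb^{\delta_j}\cdot\nabla\zeta_j\le2\delta_j^{1/2-\sigma}|\nabla\zeta_j|\le CL^{-1}\delta_j^{1/4-\sigma}.$$
The last term of \eqref{katoineq} is at most $C\eta\,\omega^{-1}L^{-2}\delta_j^{3/2-\sigma}|E_j|$. Dividing by $\eta$, we find
\begin{equation}\label{Fj}
F_j'\le-\int_{E_j}\vp_j\big(\delta_j^{-\sigma}w-K^{\delta_j}*w\big)+CL^{-1}\delta_j^{1/4-\sigma}|E_j| .
\end{equation}

\noindent{\bf \ref{s.up}.2. The iteration.} Define
$$\lambda_j=\Big(1-\frac\sigma4\Big)\delta_j^{-\sigma},\qquad t_0=-T+1,\qquad t_j=t_{j-1}+\frac{N+\sigma}{\lambda_j},\qquad f_j=\theta_j\,|B_{\delta_{j+1}}| .$$
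The total time is
$$\sum_{j\ge1}(t_j-t_{j-1})=\frac{N+\sigma}{(1-\sigma/4)(e^\sigma-1)}\le(D+1)\Big(1+\frac\sigma2\Big)\le D+N+2 ,$$
so $t_j\le-1$ for all $j$. We claim that
\begin{equation}\label{claim}
F_j(t)\le f_j\qquad\text{for a.e. }t\in(t_j,0).
\end{equation}

Consider first $j=0$. By \eqref{b1}, $F_0\le\Lambda W$ and $|E_0|\le\Lambda W/\theta_0$. Thus $F_0\le\Lambda\epsilon_0$ on a subset of $(-T,t_0)$ of positive measure, and \eqref{Fj} gives $F_0'\le(q+1)|E_0|\le3\Lambda^2W/\theta_0$. Hence $F_0\le4/(\Lambda\theta_0)\le f_0$ for a.e.\ $t>t_0$.

Now let $j\ge1$ and assume \eqref{claim} for all smaller indices. Take $t>t_{j-1}$ outside a null set, $x\in E_j$ and $r\in[\delta_j,1]$. Choose $i<j$ with $\delta_{i+1}\le r\le\delta_i$. By \eqref{nest},
$$\frac1{|B_r|}\int_{B_r(x)}w\le k_i+\frac{f_i}{|B_{\delta_{i+1}}|}=k_{i+1}\le k_j .$$
Then \eqref{aver} and \eqref{b1} give $K^{\delta_j}*w(x)\le q+k_j\delta_j^{-\sigma}$.

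On $E_j$ we have $k_j\le\psi_j<w\le1$ and $1-\psi_j\le\vp_j\le1$. Consequently
\begin{align*}
\vp_j(w-k_j)&\ge(1-\psi_j)(w-k_j)\\
&=(1-k_j)(w-\psi_j)+(\psi_j-k_j)(1-w)\ \ge\ \Big(1-\frac\sigma4\Big)(w-\psi_j).
\end{align*}
This is the step where the degeneracy at $u=0$ is overcome with almost no loss in the rate. On $E_j$ we also have $w-\psi_{j-1}>\theta_{j-1}$, so $|E_j|\le f_{j-1}/\theta_{j-1}$. Inequality \eqref{Fj} becomes
$$F_j'\le-\lambda_jF_j+\big(q+CL^{-1}\delta_j^{1/4-\sigma}\big)\frac{f_{j-1}}{\theta_{j-1}}\qquad\text{on }(t_{j-1},0).$$
On the same interval $F_j\le F_{j-1}\le f_{j-1}$. Since $\lambda_j\ge\delta_j^{-\sigma}/2$,
$$\int_{-T}^te^{-\lambda_j(t-t')}q(t')\,dt'\le\min\{2\Lambda\epsilon_0,\,4\Lambda\delta_j^\sigma\}\le4\Lambda(\epsilon_0\delta_j^\sigma)^{1/2}\le4L^{-1}\delta_j^{\sigma/2}.$$
Both $\delta_j^{\sigma/2}$ and $\delta_j^{1/4}$ are at most $\theta_{j-1}/\theta_0$. Gronwall's lemma gives, for a.e.\ $t>t_j$,
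$$F_j(t)\le f_{j-1}\Big(e^{-N-\sigma}+\frac C{L\theta_0}\Big)\le f_{j-1}\,e^{-N-\sigma/8}=f_j .$$
The second inequality holds because $L\ge C_1\sigma^{-3}$ and $C_1$ is large. This proves \eqref{claim}.

Finally, $\psi_j=k_j\le1/2$ on $B_L$ and $f_j\to0$. Hence $w\le1/2$ a.e.\ in $B_L\times(-1,0)$. \qed

\section{End of the proof of regularity}\label{s.end}

We prove Theorem \ref{th.reg}. Fix a point $(x_0,t_0)$ and put
$$\rho=R^{-2},\qquad r_0=(Mt_0/T)^{1/\sigma},\qquad r_n=\rho^nr_0 .$$
Let $X_n$ be the solution of $\dot X_n=v^{r_n}(X_n,t)$ with $X_n(t_0)=x_0$.

\medskip
\noindent$\bullet$ {\sl The induction.} We construct nested intervals $[m_n,M_n]\subset[0,M]$ of length $(1-\mu)^nM$ with the following properties. If
$$I_n=(t_0-Tr_n^\sigma/M_n,\,t_0),\qquad Q_n=\{(x,t):t\in I_n,\ |x-X_n(t)|<Rr_n\},$$
then $m_n\le u\le M_n$ a.e.\ in $Q_n$. For $n\ge1$ we also require that $I_n\subset I_{n-1}$ and $|X_n-X_{n-1}|\le r_{n-1}$ on $I_n$. We start with $[m_0,M_0]=[0,M]$.

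Suppose that the construction has been done up to $n$. For $-T<t<0$ let $t'=t_0+r_n^\sigma t/M_n$ and
$$\widehat u(x,t)=\frac{u(X_n(t')+r_nx,\,t')}{M_n}=1-\eta w,\qquad\eta=\frac{M_n-m_n}{M_n}.$$
The first and third conditions in \eqref{norm} hold by construction. For $1\le i\le n$ we have $|X_n-X_{n-i}|\le2r_{n-i}$ on $I_n$. The bounds in $Q_{n-i}$ therefore give $|w|\le(1-\mu)^{-i}\le2^i$ in $B_{R\rho^{-i}/2}$. This also holds for $i>n$, since $|w|\le2^n$ everywhere. As $\rho^\sigma\le1/4$,
$$\int_{|y|>R}|w|K\,dy\le\sum_{i\ge1}2^i\big(R\rho^{1-i}/2\big)^{-\sigma}\le16R^{-\sigma}=\tau .$$
So $\widehat u$ is normalized.

By Lemmas \ref{down} and \ref{up}, either $w\ge\mu$ or $w\le1-\mu$ throughout $B_L\times(-\epsilon_0/2,0)$. We shorten $[m_n,M_n]$ by the fraction $\mu$ of its length, at the corresponding end. This defines $[m_{n+1},M_{n+1}]$, and $M_{n+1}\ge M_n/2$.

In the rescaled variables, $I_{n+1}$ has length at most $2T\rho^\sigma\le\epsilon_0/2$, because $\rho^\sigma=(\tau/16)^2$. The curve $X_{n+1}$ becomes the solution of $\dot y=\bb^\rho(y,t)$ with $y(0)=0$. By \eqref{b2}, as long as it stays in $B_1$, it satisfies on this interval
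$$|y|\le2T\rho^\sigma\big(3\Lambda+2\rho^{1/2-\sigma}\big)=6T\Lambda\rho^\sigma+4T/R<1 .$$
So it does not leave $B_1$. Since $1+R\rho\le L$, the cylinder $Q_{n+1}$ is contained in the set where the improved bound holds. The induction is complete.

\medskip
\noindent$\bullet$ {\sl Regularity in space.} By weak continuity in time, the essential oscillation of $u(\cdot,t_0)$ on $B_{r_n}(x_0)$ is at most $(1-\mu)^nM$. Since $x_0$ is arbitrary, $u(\cdot,t_0)$ is continuous and
$$|u(x,t_0)-u(y,t_0)|\le\frac M{1-\mu}\Big(\frac{|x-y|}{r_0}\Big)^\alpha\qquad\text{for }0<\alpha\le\alpha_0:=\frac{\log(1-\mu)}{\log\rho}.$$
From \eqref{param} we have $\log(16/\tau)\le CL$. Since $\omega\le1/4$, constants can be absorbed into powers of $\omega$, and
$$\alpha_0\ge\frac{\sigma\mu}{2\log(16/\tau)}\ge\omega^Ce^{-D}.$$
In the original time variable $t=\kappa t_0$ we have $r_0^\sigma=Mt/(\kappa T)$, with $\kappa T\le C/\omega$. Take $C_0$ so large that $\alpha=\omega^{C_0}e^{-D}$ satisfies $\alpha\le\alpha_0/3$ and $(\kappa T)^{\alpha/\sigma}\le2(1-\mu)$. Then \eqref{holder} follows.

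\medskip
\noindent$\bullet$ {\sl Regularity in time.} For a test function $\phi(x)$, symmetrization gives
$$\frac d{dt}\int u\phi=\int u\,v^1\cdot\nabla\phi+\frac1{2\sigma}\iint u(x)u(y)\big(\nabla\phi(x)-\nabla\phi(y)\big)\cdot(x-y)K_1(x-y)\,dx\,dy .$$
This is bounded by a multiple of $\|\nabla\phi\|_1+\|D^2\phi\|_1$, with a constant that depends on $N$, $s$, $M$ and the mass. Let $\phi$ be a mollifier of width $\ve\le1$ centered at $x$. For times bounded away from zero we get
$$|u(x,t)-u(x,t')|=O\big(\ve^{\alpha_0}+\ve^{-2}|t-t'|\big).$$
The choice $\ve=|t-t'|^{1/3}$ gives H\"older continuity in time with exponent $\alpha_0/3\ge\alpha$. \qed

\section{Sharpness. Proof of Theorem \ref{th.sharp}}\label{s.ex}

We follow a spherical hole until it closes, and we bound from below the mass of every ball around it. In this section $\sigma<1$, and auxiliary symbols are defined afresh.

Let $k(r,r')$ be the mean of $K(x-y)$ over $|y|=r'$, where $|x|=r$. It is symmetric in $(r,r')$. We use three properties:
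\begin{itemize}
\item[(K1)] For $r<r'$, $k(r,r')$ is nondecreasing in $r$. In particular $k(r,r')\ge k(0,r')=K(y)$ when $|y|=r'$.
\item[(K2)] For $r'>r$, the ratio $k(r,r')/k(0,r')$ is nonincreasing in $r'$.
\item[(K3)] For $r>r'$, $k(r,r')$ is nonincreasing in $r$.
\end{itemize}
Property (K1) holds because $K$ is subharmonic away from the origin, and (K2) follows from it by homogeneity. For (K3), note that $|x-y|$ increases when $x$ moves outward along a ray with $|x|>|y|$.

\subsection{An almost monotone solution}

\begin{lem}\label{mono}
Let $0<\theta<1$ and $0<r_*^\sigma\le\theta/5$. There is $t_1>0$ such that for every $r_0\le r_*/4$ there exists a radial bounded energy solution $0\le u\le1$ on $(0,\infty)$, with initial data $\chi_{\{r_0<|x|<2\}}$, that satisfies for $0<t\le t_1$
\begin{align}
(1+\theta)\,u(x,t)&\ge1&&\text{if }r_*\le|x|\le1,\label{m1}\\
u(x,t)&\le(1+\theta)\,u(y,t)&&\text{if }|x|\le|y|\le1.\label{m2}
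\end{align}
\end{lem}

\begin{proof}
(i) {\sl Construction.} Take smooth radial data with values in $[0,1]$ and support in $B_3$ that converge in $L^1$ to $\chi_{\{r_0<|x|<2\}}$ as $\ve\to0$. We choose them positive and nondecreasing in $|x|$ on $\overline{B_1}$, and equal to $1$ for $2r_0\le|x|\le2$. With these data we solve
$$u_t+v\cdot\nabla u+u\,\A u=\ve\Delta u,\qquad v=v[u],\quad0<\ve<1 .$$
Since $\sigma<1$, the map $f\mapsto v[f]$ is bounded from $L^1\cap L^\infty$ to $L^\infty$. Duhamel's formula gives a unique smooth solution. It is radial and positive, and it conserves mass. It is bounded by $1$, because $\A u\ge0$ at a maximum, and so it is global. The velocity is bounded uniformly in $\ve$ and $r_0$.

As in \cite{CV1}, we have $\frac d{dt}\int u\log u\le-\int u\,\A u$. The first moment grows at most linearly, so the entropy is bounded below on bounded time intervals. Thus $u$ is bounded in $L^2_{loc}([0,\infty);H^{\sigma/2})$. By the Aubin--Lions lemma, a subsequence converges a.e.\ to a radial bounded energy solution with the stated data. The limit is continuous for $t>0$ by Theorem \ref{th.reg}. It is therefore enough to prove \eqref{m1} and \eqref{m2} for the viscous solutions.

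\smallskip
(ii) {\sl Proof of \eqref{m1}.} Let $0\le\zeta\le1$ be smooth, supported in $\{r_*/2<|x|<2\}$ and equal to $1$ for $r_*\le|x|\le1$. At a minimum in $x$ of $u-\zeta$,
$$u_t\ge-|v||\nabla\zeta|-|\A\zeta|-|\Delta\zeta|>-C_*,$$
where $C_*$ does not depend on $\ve$ or $r_0$. Hence $u\ge\zeta-C_*t$. If $t_1$ is small, \eqref{m1} holds with strict inequality.

\smallskip
(iii) {\sl Proof of \eqref{m2}.} The inequality is strict at $t=0$. Suppose that equality first occurs at a time $t\le t_1$, at points $x_1,x_2$ with $r_1=|x_1|<r_2=|x_2|\le1$. Write $u_i=u(x_i,t)$, so that $u_1=(1+\theta)u_2$. By (ii), $r_2<r_*$. By \eqref{m2},
$$u_1=\max_{|y|\le r_2}u,\qquad u_2=\min_{r_1\le|y|\le1}u .$$
So $x_1$ is a local maximum of $u$ and $x_2$ is a local minimum. With $k_i=k(r_i,|y|)$, the equation gives
$$0\le\partial_t\log\frac{u_1}{u_2}\le\A u(x_2)-\A u(x_1)=\int\big[(u(y)-u_1)k_1-(u(y)-u_2)k_2\big]\,dy .$$
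For $|y|<r_1$ the integrand equals $(u-u_1)(k_1-k_2)-\theta u_2k_2$, which is nonpositive by (K3). For $r_1<|y|<r_2$ it is nonpositive because $u_2\le u\le u_1$. For $|y|>r_2$ it equals $(u-u_2)(k_1-k_2)-\theta u_2k_1$. By (K1), this is at most $u_2k_2\chi_{\{|y|>1\}}-\theta u_2K(y)$. The whole integral is therefore at most $u_2(2-\theta r_*^{-\sigma}/2)<0$, a contradiction.
\end{proof}

\subsection{The mass function}

Let $p=p(N)\ge1$ be a constant to be fixed below. We take $D$ large in terms of $N$ and $p$. The symbol $o(1)$ refers to $D\to\infty$ and is uniform in all other variables. Set
$$\gamma=\frac1D,\qquad\nu=4e^{2p}D^pe^{-D},\qquad\beta=36\nu\gamma,\qquad\theta=\frac\nu8,\qquad V_1=\theta^{2D},\qquad\lambda(V)=\frac{V^\beta}2 .$$
For large $D$ we have $\nu\le\gamma$ and $\beta\le\gamma/2$. Hence
\begin{equation}\label{small}
V^\gamma\le2\theta\,\lambda(V)\qquad\text{for }0<V\le V_1 .
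\end{equation}
Let $u$ be given by Lemma \ref{mono}, with $r_*^N=V_1/8$ and with $r_0$ so small that $m_0=r_0^N$ satisfies
$$200\,m_0<V_1,\qquad 8Dm_0^{\gamma/2}<t_1 .$$

We regard radial functions as functions of $V=|x|^N$, and we write $r=V^{1/N}$. Let $u_*=u$ in $B_1$ and $u_*=1$ outside $B_1$. Then $u\le u_*$, and $u_*$ satisfies \eqref{m2} in all of $\ren$. Define
$$Y(V)=\int_0^Vu_*\,dV',\qquad a=\frac YV,\qquad\langle f\rangle(V)=\gamma V^\gamma\int_V^\infty\frac{f(V')}{V'^{\,1+\gamma}}\,dV',$$
and put $U=\langle u_*\rangle$, $\bar a=\langle a\rangle$. Thus $a$ is the mean density in $B_r$, and $\langle f\rangle$ is the mean of $f$ outside $B_r$ with weight $K$. An integration by parts and \eqref{m1} give
\begin{equation}\label{Ua}
U=(1+\gamma)\bar a-\gamma a,\qquad\qquad a(V)\ge\frac34\quad\text{for }V\ge V_1,\ t\le t_1 .
\end{equation}

Integrating the equation over $B_r$, we obtain for $V<1$
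\begin{equation}\label{flux}
Y_t=uJ,\quad Y_V=u,\qquad J(V,t)=\frac1{|B_1|}\iint_{B_r\times B_r^c}(u(y)-u(x))K(x-y)\,dx\,dy .
\end{equation}
Indeed, $-|B_1|J$ is the flux of $v$ through $\partial B_r$. For smooth $u$ this follows from $\nabla\cdot v=\A u$, and in general by approximation, since
$$\frac1{|B_1|}\iint_{B_r\times B_r^c}K(x-y)\,dx\,dy=PV^{1-\gamma},\qquad P\le\frac1{|B_1|}\int_{B_1}(1-|x|)^{-\sigma}dx\le1+C\gamma\le 2 .$$
The function $J$ is bounded for $V<1$ and continuous for $t>0$. So $Y$ is $C^1$ for $t>0$ and Lipschitz up to $t=0$.

Let $m(t)$ be a solution of $\dot m=-J(m,t)$ with $m(0)=m_0$. By \eqref{flux}, $Y(m(t),t)$ is constant, hence zero. Thus $u=0$ for $V\le m(t)$. It follows that $J(m)\ge0$, so $m$ is nonincreasing. Let $t_f$ be the supremum of the times $t\le t_1$ at which $m(t)>0$.

\begin{lem}
For $0<t<t_f$, $m\le V\le V_1$ and $S=V-m$, we have
\begin{align}
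J(V)&\ge V^{1-\gamma}\big(\bar a(V)-a(V)-\theta Pu(V)-2V^\gamma\big),\label{J1}\\
J(V)-J(m)&\ge\frac{SU(V)-Y(V)}{(1+\gamma)V^\gamma}-Pu(V)\big(\theta V^{1-\gamma}+(1+\theta)m^{1-\gamma}\big)-2S,\label{J2}\\
J(m)&\le(1+\theta)P\,m^{1-\gamma}\,U(V).\label{J3}
\end{align}
\end{lem}

\begin{proof}
Let $x\in B_r$, and note that $r\le1/2$. Replacing $u(y)$ by $u_*(y)$ changes the integral below by at most $2$. For $|y|>r$ we write
$$u_*(y)-u(x)=\Big[u_*(y)-\frac{u(x)}{1+\theta}\Big]-\theta\,\frac{u(x)}{1+\theta}.$$
The bracket is nonnegative and radial in $y$, so (K1) applies to it. Also $u(x)\le(1+\theta)u(V)$, and $\int_{B_r^c}K=V^{-\gamma}/(1+\gamma)$. Therefore
\begin{equation}\label{point}
\int_{B_r^c}(u(y)-u(x))K(x-y)\,dy\ge\frac{U(V)-u(x)}{(1+\gamma)V^\gamma}-\theta u(V)\int_{B_r^c}K(x-y)\,dy-2 .
\end{equation}
Integrating over $B_r$ and using \eqref{Ua}, we get \eqref{J1}.

Let $B$ be the empty ball $\{|x|^N<m\}$ and let $\Sigma=B_r\setminus B$. Then
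$$|B_1|\,(J(V)-J(m))=\iint_{\Sigma\times B_r^c}(u(y)-u(x))K(x-y)-\iint_{B\times\Sigma}u(y)K(x-y).$$
We use \eqref{point} in the first integral and $u(y)\le(1+\theta)u(V)$ in the second. This gives \eqref{J2}.

Finally, let $u^*(V)=\sup_{V'\le V}u_*(V')$. It is nondecreasing, and $u\le u^*\le(1+\theta)u_*$. By (K2), the function $K(y)^{-1}\int_BK(x-y)\,dx$ is nonincreasing in $|y|$ on $B^c$. Chebyshev's integral inequality for the measure $K(y)\,dy$ on $B^c$ gives $J(m)\le Pm^{1-\gamma}\langle u^*\rangle(m)$. Since $\langle u^*\rangle$ is nondecreasing, \eqref{J3} follows.
\end{proof}

\subsection{Two barriers}

For $0\le z\le1$ define
$$G(z)=e^{-D(1-z)}\Big(\frac{D+2p}{Dz+2p}\Big)^p,\qquad h(z)=\frac p{Dz+2p},\qquad\overline G(z)=\frac1z\int_0^zG .$$
Then $G'=D(1-h)G$, $G(1)=1$ and $p/(2D)\le h\le1/2$. Consequently
\begin{equation}\label{G}
G\le e^{-D(1-z)/2},\qquad(1-z)G\le\frac1D,\qquad\overline G\le\min\Big\{1,\frac2{Dz}\Big\}\,G .
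\end{equation}
We evaluate these functions at $z=(100\,m/V)^\gamma$. With this substitution $\langle G\rangle=\overline G$. If $V/m\ge100$ is fixed, then $G=100\,m/V+o(1)$. In particular $G\le5/6$ for all $V\ge125\,m$.

\begin{lem}\label{barr}
If $p$ is large and then $D$ is large, the following hold for $0\le t<t_f$:
\begin{align}
Y&\ge\frac{\lambda(m)\,(V-m)^2}{500\,m}&&\text{for }m\le V\le200\,m,\label{in}\\
Y&\ge V\lambda(V)\,(1-G(z))&&\text{for }125\,m\le V\le V_1 .\label{out}
\end{align}
\end{lem}

\begin{proof}
Fix $t'<t_f$ and subtract a small $\ve>0$ from the right side of \eqref{in}. We show that both inequalities are then strict on $[0,t']$, and the lemma follows by letting $\ve\to0$. They are strict at $t=0$, where $Y=V-m_0$. Suppose that there is a first time at which equality holds in one of them.

\smallskip
(i) {\sl Endpoints.} Equality is impossible at $V=m$, because $\ve>0$, and at $V=V_1$, by \eqref{Ua}. We compare the two barriers, divided by $V\lambda(m)$, at the other two endpoints. At $V=125\,m$ the inner one exceeds $0.24$, if $\ve$ is small in terms of $m(t')$, and the outer one is $0.2+o(1)$. At $V=200\,m$ the inner one is below $0.4$ and the outer one is $0.5+o(1)$. So equality must occur at an interior point $V$. There $u=Y_V$ equals the slope of the barrier, and the time derivative of $Y$ is at most that of the barrier.

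\smallskip
(ii) {\sl Contact in \eqref{in}.} For $V'\ge Dm$, the bounds \eqref{out}, \eqref{Ua} and \eqref{G} give $a(V')\ge(1-o(1))\lambda(m)$. If $m\le V\le200\,m$, this range of $V'$ has weight at least $D^{-\gamma}=1-o(1)$ in the mean $\bar a(V)$. Hence
\begin{equation}\label{abar}
\bar a(V)\ge(1-o(1))\lambda(m)\qquad\text{for }m\le V\le200\,m .
\end{equation}
At the contact point let $S=V-m>0$ and $b=\lambda(m)S/(500\,m)\le\frac25\lambda(m)$. Then $u(V)=2b$ and $Y\le bS$. In particular $a\le b\le\bar a$, so $U\ge\bar a\ge(1-o(1))\lambda(m)$. From \eqref{J2} and \eqref{small},
$$J(V)-J(m)\ge\Big(\frac35-\frac1{250}-o(1)\Big)Sm^{-\gamma}U .$$
We differentiate in time with $S$ fixed. On one hand,
$$\frac d{dt}Y(m+S,t)=2b\,(J(V)-J(m))\ge1.1\,bSm^{-\gamma}U .$$
On the other hand, by \eqref{J3}, the derivative of the barrier is
$$(1-\beta)\,bS\,\frac{J(m)}m\le(1+o(1))\,bSm^{-\gamma}U .$$
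This is a contradiction.

\smallskip
(iii) {\sl Contact in \eqref{out}.} Write $\lambda=\lambda(V)$. For $V'\ge V$, with corresponding variable $z'$, we have $a(V')\ge\lambda\,(1-G(z'))$. If $V'\ge2^DV$, this bound improves by the factor $2^{\beta D}$. For $V'>V_1$ both statements follow from \eqref{Ua}, since $2^{\beta D}\lambda\le3/4$. The range $V'\ge2^DV$ has weight $1/2$, and $1-G\ge1/6$. Therefore
$$\bar a\ge\lambda\Big(1-\overline G+\frac{2^{\beta D}-1}{12}\Big)\ge\lambda\,(1-\overline G+2\nu).$$
At the contact point $a=\lambda(1-G)$ and
$$u(V)=\lambda\big[(1+\beta)(1-G)+z(1-h)G\big]\le2\lambda .$$
By \eqref{small}, $\theta Pu(V)+2V^\gamma\le\nu\lambda$. So \eqref{J1} gives
$$J(V)\ge V^{1-\gamma}\,\bar a\,\Big(1-\frac{1-G+\nu}{1-\overline G+2\nu}\Big)\ge V^{1-\gamma}\,\bar a\ \frac{G-\overline G+\nu}{1+2\nu}.$$
By \eqref{J3} and \eqref{Ua}, the time derivative of the barrier at fixed $V$ is
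$$V\lambda\,(1-h)G\,z\,\frac{J(m)}m\le100^\gamma(1+\theta)(1+\gamma)P\,V^{1-\gamma}\lambda\,\bar a\,(1-h)G .$$
It must be at least $Y_t=u(V)J(V)$. Hence
\begin{equation}\label{key}
\big(1-G+z(1-h)G\big)\big(G-\overline G+\nu\big)\le\Big(1+\frac{C_2}D\Big)(1-h)\,G ,
\end{equation}
where $C_2$ depends only on $N$. We now fix $p>6(6+2C_2)$ and show that \eqref{key} is false.

If $Dz<2p$, then $G\le G(2p/D)\le\nu/4$. The left side of \eqref{key} is at least $(1-G)\nu>\nu/2$, and the right side is at most $2G\le\nu/2$.

If $Dz\ge2p$, then $h\ge p/(2Dz)$, so \eqref{G} gives $\overline G\le4hG/p$. Also $1/D\le2h/p$. The first factor in \eqref{key} satisfies
$$1-(1-z)G-zhG\ge1-\frac{2h}p-\frac{5h}6 .$$
After division by $G$, inequality \eqref{key} would give
$$1-\frac{5h}6-\frac{6h}p\le1-h+\frac{2C_2h}p ,$$
which contradicts the choice of $p$.
\end{proof}

\subsection{The hole closes}

By Lemma \ref{barr}, estimate \eqref{abar} holds for all $t<t_f$. We use \eqref{J1} at $V=m$, where $u=a=0$, together with \eqref{small}:
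$$-\dot m=J(m)\ge m^{1-\gamma}\big(\bar a(m)-2m^\gamma\big)\ge\tfrac14\,m^{1-\gamma+\beta}.$$
Thus $m^{\gamma-\beta}$ decreases at a rate of at least $\gamma/8$. It follows that $t_f\le8Dm_0^{\gamma/2}<t_1$, and so $m(t_f)=0$.

Since $u(0,t)=0$ for $t<t_f$, continuity gives $u(0,t_f)=0$. Letting $t\to t_f$ in \eqref{out}, we obtain
$$\frac1{|B_r|}\int_{B_r}u(x,t_f)\,dx\ge\frac{\lambda(r^N)}6=\frac{r^{N\beta}}{12}\qquad\text{for }r^N\le V_1 .$$
This proves Theorem \ref{th.sharp}, with $\alpha_1=N\beta=144Ne^{2p}D^{p-1}e^{-D}$. \qed

\section{Integrable data and remaining questions}

For $u_0\in L^1(\ren)$, the solutions of \cite{CSV} are locally uniform limits of bounded energy solutions that obey the smoothing estimate
$$\|u(t)\|_\infty\le C(N,s)\,\|u_0\|_1^{\sigma/(N+\sigma)}\,t^{-N/(N+\sigma)} .$$
We may apply \eqref{holder} to the approximations, starting from the time $t/2$, and pass to the limit. With the exponent $\alpha$ of Theorem \ref{th.reg}, this gives
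$$[u(t)]_{C^\alpha(\ren)}\le C(N,s)\,\|u_0\|_1^{(\sigma-\alpha)/(N+\sigma)}\,t^{-(N+\alpha)/(N+\sigma)} .$$

The bounds \eqref{main} determine $\log\alpha_*$ up to an error $O(|\log(1-s)|)$ as $s\to1$. They do not identify the polynomial prefactor, nor the value of $\alpha_*$ for a fixed $s$. The lower bound also degenerates like a power of $s$ as $s\to0$. This loss arises because Lemma \ref{kato} discards the short-range dissipation, and we do not claim that it is sharp.

\medskip
\noindent{\bf Mathematics Subject Classification.} 35B65, 35K65, 35R11, 76S05.

\noindent{\bf Keywords and phrases.} Porous medium equation, fractional pressure, optimal H\"older exponent, focusing solutions.

\end{document}
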